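\documentclass{IEEEtran}
\usepackage{times,amssymb,amsmath,amsthm,mathrsfs,cite,tikz}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{{\mathscr C}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\reals}{{\mathbb R}}
\DeclareMathOperator{\diam}{{\sf diam}}

\begin{document}

\title{Cut-set bounds for exact node repair\\ on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact repair of an $(n,k)$ MDS code whose coordinates are stored on the vertices of a connected graph, counting all the symbols sent over the edges. Patra and Barg solved this problem for repair along a tree, and gave a linear programming lower bound for general protocols with $d$ helpers. We show that on every graph their bound can be attained, with arbitrarily small loss, at any $d-k+1$ nodes simultaneously. This number cannot be increased in general: for $d=n-1$ and every $n-k\ge 6$ there are graphs on which no MDS code, linear or not, approaches the bound at $d-k+2$ given nodes. Next we construct, for every graph, one code that repairs each of the $n$ nodes with at most three times the smallest bandwidth possible for that node, plus the size of one node. On expanders this improves upon tree-based intermediate processing by a factor of order $\log n$. On random graphs the code comes within a factor $2+o(1)$ of the bandwidth needed under full connectivity.
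\end{abstract}

\section{Introduction}
A storage system protected by an $(n,k)$ MDS code can restore a failed node from partial information supplied by $d\ge k$ surviving nodes. Dimakis et al.~\cite{Dimakis10} found the least amount of data that has to be downloaded, and minimum storage regenerating (MSR) codes meet their bound for the exact repair of every node; see for instance \cite{Rashmi11,Ye17}. These results assume a direct link from each helper to the failed node. If the nodes are instead the vertices of a connected graph, then a symbol is paid for on every edge that it crosses, and the helpers may combine the data that passes through them.

Patra and Barg \cite{PB22} derived a lower bound for this problem when the data moves along a tree, and proved that linear MSR codes attain it by {\em intermediate processing} (IP). For protocols that may use all the edges they gave a linear programming (LP) bound and matched it on two families of graphs. They also found a graph on which the LP value is below the cost of IP, and asked whether IP can actually be outperformed. Their later papers \cite{PB22b,PB25} cover non-MSR codes, nonuniform download, and adversarial nodes, again with processing along a repair tree. Earlier, Gerami et al.~\cite{Gerami13} stated a cut-set LP for acyclic networks and attained it under {\em functional} repair, where the new node may differ from the lost one. Gerami and Xiao \cite{Gerami14} attained it under exact repair for paths and for the $2\times3$ grid, and left the case of an arbitrary topology open.

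In this paper we treat arbitrary graphs and arbitrary protocols. Let $\lambda_f$ be the cut-set bound for the node $f$, in units of the node size (Sec.~\ref{sec:bounds}). In Sec.~\ref{sec:construction} we give a general way of assembling an MDS code from prescribed repair networks, and in Sec.~\ref{sec:attain} we apply it twice. First, the LP bound of \cite{PB22} can be approached at any $d-k+1$ nodes by a single code (Theorem~\ref{thm:LP}), which answers the question of \cite{PB22}. Second, there is a code that repairs {\em every} node $f$ with bandwidth less than
\[
2\lambda_f+\min\{\lambda_f,R\}+1,
\]
where $R$ is the radius of the graph (Theorem~\ref{thm:all}).

One would like a single code to approach $\lambda_f$ at all the nodes, as MSR codes do on the complete graph. In Sec.~\ref{sec:converse} we prove that this is impossible in general, and that the number $d-k+1$ is sharp (Theorem~\ref{thm:converse}). This settles the question of \cite{Gerami14} in the negative. Finally, in Sec.~\ref{sec:random} we show that IP has no constant-factor guarantee: on expanders it loses a factor of order $\log n$ to our code, for any choice of the tree and of $d$. We also improve the bounds of \cite{PB22} for random graphs.

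Several ingredients are borrowed. Time expansion of a network with cycles is due to Ahlswede et al.~\cite{ACLY00}, and the passage from disjoint paths to nonzero determinants is due to Koetter and M\'edard \cite{KM03}. Letting a group of nodes share a set of parity checks, at the price of a full download within the group, is the idea behind the codes of Guruswami and Rawat \cite{GR16}, which are within a factor of two of optimal on the complete graph. Our groups are subtrees, and the checks are themselves produced by a network code on the graph.

\section{Lower bounds on the repair bandwidth}\label{sec:bounds}

\subsection{MDS codes and repair protocols}
Throughout, $G=(V,E)$ is a connected graph with $n$ vertices, $1\le k\le n-1$, and $r:=n-k$. Let $\vec E$ contain both orientations of every edge. For $x\in\reals_{\ge0}^{\vec E}$ and $S\subset V$ write
\[
|x|=\sum_{(u,v)\in\vec E}x_{uv},\qquad x(S)=\sum_{u\in S,\,v\notin S}x_{uv},
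\]
and let $x(v)=x(\{v\})$. Note that $x(S\cup S')\le x(S)+x(S')$.

An $(n,k,l)$ {\em MDS code} is a set $\cC\subset(\ff_q^l)^V$, not necessarily linear, that projects bijectively onto any $k$ coordinates. The vertex $v$ stores the coordinate $C_v$. Let $(W_v)_{v\in V}$ be a uniformly random codeword. All logarithms in entropies and message sizes are to the base $q^l$, so that
\begin{equation}\label{eq:MDS}
H(W_A)=\min\{|A|,k\},\qquad A\subset V.
\end{equation}

A {\em repair protocol} for a node $f$ is a finite sequence of messages. The directed edge and the alphabet of each message are fixed in advance. A message is a function of the messages received earlier by its sender and, unless the sender is $f$, of the sender's contents. At the end, the messages received by $f$ must determine $C_f$. The {\em load} $x_{uv}$ is the sum of the logarithms of the alphabet sizes of the messages sent from $u$ to $v$, and the {\em bandwidth} of the protocol is $|x|$. Thus bandwidth $1$ corresponds to $l$ field symbols. We denote by $\beta_f(\cC)$ the infimum of the bandwidth over all repair protocols for $f$.

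\subsection{Two linear programs}
The next lemma is the usual cut-set argument, cf.~\cite[Lemma II.1]{PB22}. We keep a remainder term that will be needed in Sec.~\ref{sec:converse}.

\begin{lemma}\label{lemma:cut}
Consider a repair protocol for $f$ with loads $x$. Let $S\subset V\setminus\{f\}$, $|S|\ge r$, and let $O$ be the collection of messages that leave $S$. Then
\[
x(S)\ge H(O|W_{V\setminus(S\cup\{f\})})=1+H(O|W_{V\setminus S}).
\]
\end{lemma}
\begin{proof}
The inequality holds because $H(O)\le x(S)$. Put $Y=W_{V\setminus(S\cup\{f\})}$. By induction, every message received outside $S$ is a function of $(O,Y)$, and hence so is $W_f$. Since $Y$ involves at most $k-1$ nodes, $H(W_f|Y)=1$. Therefore $H(O|Y)=H(O,W_f|Y)=1+H(O|Y,W_f)$.
\end{proof}

Define the {\em cut-set bound} of the node $f$, cf.~\cite{Gerami13}, by
\begin{equation}\label{eq:LP}
\lambda_f=\min\{|x|:\ x(S)\ge1\text{ if } f\notin S,\ |S|\ge r\}.
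\end{equation}

\begin{proposition}\label{prop:lower}
Every MDS code satisfies $\beta_f(\cC)\ge\lambda_f$. Moreover, $(n-1)/r\le\lambda_f\le k$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lemma:cut}. Averaging the inequality $\sum_{v\in S}x(v)\ge1$ over the $r$-subsets of $V\setminus\{f\}$ gives $\lambda_f\ge(n-1)/r$. For the upper bound, take a subtree with $k$ edges that contains $f$ and send load $1$ toward $f$ along each edge. This is feasible because only $r-1$ vertices lie outside the subtree.
\end{proof}

The model of \cite{PB22} is more restrictive. One fixes a set $D\subset V\setminus\{f\}$ of $d\ge k$ helpers such that $D\cup\{f\}$ induces a connected subgraph $G_{f,D}$, and communication is confined to this subgraph. As in an MSR code, each helper contributes $l/s$ symbols, where $s:=d-k+1$. In this model the bandwidth is at least \cite[Prop.~V.1]{PB22}
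\begin{equation}\label{eq:LPD}
\lambda_{f,D}=\min\{|x|:\ x(S)\ge\min\{1,|S|/s\}\text{ for }S\subset D\},
\end{equation}
where $x$ is supported on $G_{f,D}$. We write $\bar\lambda_f$ for the case $D=V\setminus\{f\}$, in which $s=r$. Exactly $r-s$ vertices other than $f$ lie outside $D$, so a feasible point of \eqref{eq:LPD} is feasible for \eqref{eq:LP}. Thus $\lambda_f\le\lambda_{f,D}$.

Let $T$ be a spanning tree of $G_{f,D}$ rooted at $f$, and let $n_v$ be the number of descendants of $v$ in $T$, including $v$. The bandwidth of IP along $T$ is \cite[Prop.~II.3, Thm.~III.1]{PB22}
\begin{equation}\label{eq:IP}
\beta_{\rm IP}=\sum_{v\in D}\min\{1,n_v/s\}.
\end{equation}
This equals $\lambda_{f,D}$ if $G_{f,D}$ is itself a tree.

\section{MDS codes built from repair networks}\label{sec:construction}
We will split the $rl$ parity checks of the code into blocks. Each block is computed by a network code on $G$ that delivers its data to a subtree, and any vertex of that subtree can then collect the result. The main point is to determine when such blocks together define an MDS code.

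\subsection{Blocks and their deficiency}
A {\em block} is a triple $(T,x,\gamma)$, where $T$ is a subtree of $G$, possibly a single vertex, $x\in\reals_{\ge0}^{\vec E}$, and $\gamma\in(0,1]$ is rational. We also write $T$ for the vertex set of the subtree, and $e(T)$ for its number of edges. The {\em deficiency} of the block on a set $J\subset V$ is $\delta(J)=0$ if $J\cap T\ne\emptyset$, and otherwise
\[
\delta(J)=\max_{S\subset V\setminus T}\max\{0,\,1-x(S)-\gamma|J\setminus S|\}.
\]
Note that $\delta(J)\le1$ and $\delta(\emptyset)=1$.

\begin{theorem}\label{thm:blocks}
Let $h\ge1$ be an integer, and let $(T_i,x_i,\gamma_i)$, $1\le i\le m$, be blocks whose deficiencies satisfy
\begin{equation}\label{eq:def}
\frac1h\sum_{i=1}^m\delta_i(J)\le r-|J|\quad\text{for all } J\subset V,\ |J|\le r.
\end{equation}
Let $F\subset V$, and for each $f\in F$ let $I_f$ be a set of $h$ indices $i$ such that $f\in T_i$. Then for every $\epsilon>0$ there is an $l$ such that, over every sufficiently large field, some linear $(n,k,l)$ MDS code repairs each $f\in F$ with bandwidth at most
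\begin{equation}\label{eq:cost}
\frac1h\sum_{i\in I_f}\big(e(T_i)+|x_i|\big)+\epsilon .
\end{equation}
The protocol is linear, $f$ sends nothing, and only the edges of $T_i$ and of the support of $x_i$, $i\in I_f$, are used. If $I_f=\{i\}$ and $T_i=\{f\}$, then every other vertex uses its contents only through $\gamma_il$ linear functions.
\end{theorem}

\subsection{The network}
Taking $J=\emptyset$ in \eqref{eq:def} shows that $m\le rh$. A block whose tree spans $G$ has zero deficiency on every nonempty set. By adding such blocks we may assume that $m=rh$, and \eqref{eq:def} remains true.

Choose positive integers $\tau$ and $w$ such that all the numbers $\gamma_iw$ are integers, and put $l=hw$ and $N=\tau+n$. We define an acyclic network in which every arc carries one field symbol. For each $v\in V$ there is a vertex $\alpha_v$ with $l$ incoming {\em input arcs}, which carry the symbols of $C_v$. These vertices are shared by all the blocks.

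Block $i$ has its own vertices, namely a terminal $\omega_i$ and copies $v_0,\dots,v_N$ of each $v\notin T_i$. Its arcs are:
\begin{enumerate}
\item $w$ arcs $\alpha_v\to\omega_i$ for each $v\in T_i$, and $\gamma_iw$ arcs $\alpha_v\to v_0$ for each $v\notin T_i$;
\item $w$ arcs $v_{j-1}\to v_j$ for each $v\notin T_i$ and $1\le j\le N$;
\item $\lceil w(x_i)_{uv}/\tau\rceil$ arcs $u_{j-1}\to v_j$ for each $(u,v)\in\vec E$ with $u\notin T_i$ and each $1\le j\le N$, where $v_j$ means $\omega_i$ if $v\in T_i$;
\item $w$ {\em output arcs} leaving $\omega_i$.
\end{enumerate}
Altogether there are $mw=rl$ output arcs.

\begin{lemma}\label{lemma:mincut}
Let $J\subset V$, and let $X$ be a set of network vertices that contains $\alpha_v$ for all $v\in J$. Then at least $w(1-\delta_i(J))$ arcs of block $i$ leave $X$. Here the output arcs count as leaving $X$ if $\omega_i\in X$.
\end{lemma}
\begin{proof}
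We may assume that fewer than $w$ arcs of the block leave $X$. Then $\omega_i\notin X$ and $J\cap T_i=\emptyset$, and no arc of type 2 leaves $X$. Hence the sets $S_j=\{v\notin T_i: v_j\in X\}$ form a chain $S_0\subset\dots\subset S_N$. At most $n$ of these inclusions are strict, so $S_{j-1}=S_j$ for at least $\tau$ indices $j$.

For each such $j$, at least $wx_i(S_j)/\tau$ arcs of type 3 with index $j$ leave $X$. Among these $S_j$, let $S$ have the smallest value of $x_i(S_j)$. Then at least $wx_i(S)$ arcs of type 3 leave $X$. Since $S_0\subset S$, at least $\gamma_iw|J\setminus S|$ arcs of type 1 leave $X$ as well. The total is at least $w(1-\delta_i(J))$.
\end{proof}

\subsection{The code and its repair}
\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
At every network vertex, let each outgoing arc carry a linear combination of the symbols on the incoming arcs, with independent indeterminates as coefficients. The output arcs then carry a vector $PC$, where $P$ is an $rl\times nl$ matrix of polynomials. Let $P_{i,v}$ be its $w\times l$ submatrix corresponding to block $i$ and node $v$.

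Suppose that some $t$ input arcs are joined to some $t$ output arcs by $t$ arc-disjoint paths. Set the coefficients along these paths to $1$ and all the others to $0$. The corresponding $t\times t$ submatrix of $P$ becomes a permutation matrix, so its determinant is a nonzero polynomial in every characteristic. We apply this observation to two families of submatrices.

First let $K\subset V$, $|K|=r$. Consider a cut between the input arcs of $K$ and the output arcs. It is given by a set $X$ of network vertices; put $J=\{v\in K:\alpha_v\in X\}$. The cut contains the input arcs of $K\setminus J$. By Lemma~\ref{lemma:mincut} and \eqref{eq:def}, its size is at least
\begin{multline*}
l(r-|J|)+w\sum_{i=1}^m(1-\delta_i(J))\\
=rl+l\Big(r-|J|-\frac1h\sum_{i=1}^m\delta_i(J)\Big)\ge rl .
\end{multline*}
By Menger's theorem there are $rl$ arc-disjoint paths. Hence the $rl$ columns of $P$ that belong to $K$ have a nonzero determinant.

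Next let $f\in F$. The arcs $\alpha_f\to\omega_i$, $i\in I_f$, give $hw=l$ arc-disjoint paths from the inputs of $f$ to the outputs of these blocks. Hence the $l\times l$ matrix $P^f$ obtained by stacking $P_{i,f}$, $i\in I_f$, has a nonzero determinant.

The product of all these determinants is a nonzero polynomial. Over a field whose size exceeds its degree, fix values of the coefficients at which it does not vanish, and let $\cC=\ker P$. The columns of any $r$ nodes form an invertible matrix, so $\cC$ is an $(n,k,l)$ MDS code.

To repair $f\in F$, do the following for each $i\in I_f$. Run the network of block $i$ with $C_f$ replaced by $0$. Arcs of types 1 and 2 are local computations, and an arc $u_{j-1}\to v_j$ of type 3 is a symbol sent from $u$ to $v$ in round $j$. Every symbol that enters $\omega_i$ is then known to some vertex of $T_i$. By linearity, the output of the block has the form $\sum_{v\in T_i}z_v$, where $z_v\in\ff_q^w$ is known to $v$. Accumulate this sum along $T_i$ toward $f$, sending $w$ symbols on each edge. In this way $f$ obtains
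\[
\sum_{v\ne f}P_{i,v}C_v=-P_{i,f}C_f .
\]
Having done this for all $i\in I_f$, it knows $P^fC_f$ and hence $C_f$.

Block $i$ uses at most $we(T_i)+N(w|x_i|/\tau+2|E|)$ symbols. Summing over $I_f$ and dividing by $l=hw$, we obtain \eqref{eq:cost} with $\epsilon$ replaced by
\[
\frac n\tau\max_i|x_i|+\frac{2(\tau+n)|E|}{w}.
\]
This is less than $\epsilon$ if we choose $\tau$ and then $w$ large enough. The last two sentences of the theorem are clear from the protocol.
\end{proof}

\subsection{Blocks from the linear programs}
To apply the theorem we need to bound the deficiency of solutions to \eqref{eq:LP} and \eqref{eq:LPD}.

\begin{lemma}\label{lemma:def}
Let $(T,x,\gamma)$ be a block, let $g\in T$, and let $|J|=r-j$, where $0\le j\le r$.

(a) If $x$ is feasible for $\lambda_{g,D}$ and $\gamma=1/s$, then $\delta(J)\le j/s$.

(b) If $x$ is feasible for $\lambda_g$ and $\gamma=1$, then $\delta(J)=0$ for $j=0$, and
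\[
\delta(J)\le\frac{j}{k+j-1}\,|x|\quad\text{for } j\ge1 .
\]
\end{lemma}
\begin{proof}
We may assume that $J\cap T=\emptyset$. Let $S\subset V\setminus T$, so that $g\notin J\cup S$.

(a) We have $x(S)=x(S\cap D)\ge\min\{1,|S\cap D|/s\}$ and
\[
|S\cap D|+|J\setminus S|\ge|J\cap D|\ge|J|-(r-s)=s-j .
\]
Therefore $x(S)+|J\setminus S|/s\ge1-j/s$.

(b) Since $\gamma=1$, only the sets $S\supset J$ matter. If $|S|\ge r$, then $x(S)\ge1$. Otherwise $|S|=r-i$ with $1\le i\le j$, and there are $k+i-1$ vertices outside $S\cup\{g\}$. Add to $S$ the $i$ of them with the smallest values of $x(v)$. The resulting set has size $r$, so
\[
1\le x(S)+\frac{i}{k+i-1}|x|\le x(S)+\frac{j}{k+j-1}|x|.\qedhere
\]
\end{proof}

\section{Attaining the lower bounds}\label{sec:attain}

\subsection{Repair of prescribed nodes}
Our first result extends the optimality theorem of \cite{PB22} from trees to all graphs, for up to $d-k+1$ nodes at a time.

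\begin{theorem}\label{thm:LP}
Let $k\le d\le n-1$, let $F$ be any set of at most $s=d-k+1$ vertices, and let each $f\in F$ have a helper set $D_f$ of size $d$. For every $\epsilon>0$ there is a linear MDS code that repairs each $f\in F$ within $G_{f,D_f}$ with bandwidth at most $\lambda_{f,D_f}+\epsilon$. Each helper contributes $l/s$ linear functions of its contents.
\end{theorem}
\begin{proof}
Take $h=1$ and one block $(\{f\},x_f,1/s)$ for each $f\in F$, where $x_f$ is optimal for $\lambda_{f,D_f}$. By Lemma~\ref{lemma:def}(a), the deficiencies on a set of size $r-j$ add up to at most $j$. Now apply Theorem~\ref{thm:blocks}.
\end{proof}

For instance, in the seven-vertex example of \cite[Sec.~V-C]{PB22} the LP value of $6.75$ helper contributions can be approached, whereas IP needs $7$.

For a single node we can also drop the restrictions on the helpers. For acyclic networks, the following statement is essentially the functional repair result of \cite{Gerami13}.

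\begin{proposition}\label{prop:single}
For every $f\in V$ we have $\inf_\cC\beta_f(\cC)=\lambda_f$, where the infimum is over all MDS codes of length $n$ and dimension $k$.
\end{proposition}
\begin{proof}
Take $h=1$ and the single block $(\{f\},x,1)$, where $x$ is optimal for $\lambda_f$. Condition \eqref{eq:def} holds for $|J|=r$ by Lemma~\ref{lemma:def}(b), and for $|J|<r$ because $\delta(J)\le1$. The converse is Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Repair of all the nodes}
There are only $rl$ parity checks, so to serve all the nodes we must let many of them share a block. Larger trees make \eqref{eq:def} easier to satisfy, but they cost more. It turns out that trees of size about $2\lambda_f$ suffice.

\begin{theorem}\label{thm:all}
Let $G$ be a connected graph of radius $R$, and let $1\le k\le n-1$. There is a linear MDS code $\cC$ such that for every $f\in V$
\[
\lambda_f\le\beta_f(\cC)<2\lambda_f+\min\{\lambda_f,R\}+1\le 3\lambda_f+1 .
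\]
\end{theorem}
\begin{proof}
Let $\cT$ be a spanning tree of $G$ of depth $R$. Take a closed walk that traverses each edge of $\cT$ once in each direction, and extend it to a sequence of vertices $(v_a)_{a\in\mathbb Z}$ of period $2(n-1)$. We call the $2(n-1)$ moves in one period the {\em steps} of the walk.

For $a\in\mathbb Z$ let $L(a)$ be the least positive integer $L$ such that
\begin{equation}\label{eq:window}
L\ge2\min\{\lambda_{v_a},\lambda_{v_{a+1}},\dots,\lambda_{v_{a+L}}\}.
\end{equation}
By Proposition~\ref{prop:lower}, $L(a)\le 2k\le2(n-1)$. The map $a\mapsto a+L(a)$ acts on the residues modulo $2(n-1)$ and therefore has a cycle. Thus there are integers $a_0<\dots<a_m$ and $h\ge1$ with
\[
a_i=a_{i-1}+L(a_{i-1}),\qquad a_m=a_0+2(n-1)h .
\]
Call the part of the walk from $a_{i-1}$ to $a_i$ the $i$th {\em window}, and let $L_i=a_i-a_{i-1}$. No window contains a step twice, so every step lies in exactly $h$ windows.

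Let $T_i$ be the subtree traced by the $i$th window. Let $g_i$ be a vertex of $T_i$ with the smallest cut-set bound, and let $x_i$ be optimal for $\lambda_{g_i}$. We use the blocks $(T_i,x_i,1)$. By \eqref{eq:window}, $|x_i|\le L_i/2$.

We check \eqref{eq:def} for $|J|=r-j$. For $j=0$ it follows from Lemma~\ref{lemma:def}(b). Let $j\ge1$ and $B=V\setminus J$, so that $|B|=k+j$. Only the blocks with $T_i\subset B$ have nonzero deficiency. The tree $\cT$ has at most $k+j-1$ edges inside $B$, and each edge accounts for two steps. Therefore
\[
\sum_{i:\,T_i\subset B}L_i\le2h(k+j-1).
\]
By Lemma~\ref{lemma:def}(b),
\[
\frac1h\sum_{i}\delta_i(J)\le\frac{j}{h(k+j-1)}\sum_{i:\,T_i\subset B}\frac{L_i}2\le j,
\]
as required.

For $f\in V$ choose a step that starts at $f$, and let $I_f$ index the $h$ windows containing it. Let $i\in I_f$. Then $|x_i|\le\lambda_f$. Moreover, $f$ occurs in the window before its last position, so the minimality of $L_i$ in \eqref{eq:window} gives $L_i-1<2\lambda_f$.

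Clearly $e(T_i)\le L_i$. In addition, the window traverses every edge of $T_i$ twice, except for the edges on the path in $\cT$ between its two ends. There are at most $2R$ such edges, so $e(T_i)\le L_i/2+R$. Together these bounds give
\[
e(T_i)+|x_i|<2\lambda_f+\min\{\lambda_f,R\}+1 .
\]
The inequality is strict, so the claim follows from Theorem~\ref{thm:blocks} with $F=V$ and a small enough $\epsilon$.
\end{proof}

{\em Remark:} In this proof $h\le2(n-1)$ and $|x_i|\le n$. If we allow an extra term $\epsilon\le 1$ in the bound, then $\tau=O(n^2/\epsilon)$ and $w=O(n^4/\epsilon^2)$ suffice. The node size $l=O(n^5/\epsilon^2)$ is then polynomial in $n$.

Relative to the bound $\bar\lambda_f$ of \cite{PB22}, the loss can be made additive. It is less than twice the MSR bandwidth $(n-1)/r$ of the complete graph.

\begin{theorem}\label{thm:additive}
For every connected graph there is a linear MDS code such that $\beta_f(\cC)<\bar\lambda_f+2(n-1)/r$ for all $f\in V$.
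\end{theorem}
\begin{proof}
Split the $2(n-1)$ positions of the closed walk above into $r$ nonempty segments, each with at most $\lceil2(n-1)/r\rceil$ consecutive positions. The segments trace subtrees $T_1,\dots,T_r$ that cover $V$ and satisfy $e(T_i)<2(n-1)/r$. Let $x_i$ be optimal for the smallest of the bounds $\bar\lambda_g$, $g\in T_i$. By Lemma~\ref{lemma:def}(a), the blocks $(T_i,x_i,1/r)$ satisfy \eqref{eq:def} with $h=1$. Apply Theorem~\ref{thm:blocks}, assigning to each $f$ one tree that contains it.
\end{proof}

\section{Can one code attain the bound at every node?}\label{sec:converse}
For $d=n-1$, Theorem~\ref{thm:LP} handles any $r$ nodes. We now show that $r+1$ nodes can be too many, even for nonlinear codes and interactive protocols.

\begin{theorem}\label{thm:converse}
Let $r\ge6$ and $n\ge(r+1)^2(r+3)+3$. There are a connected graph on $n$ vertices, vertices $f_1,\dots,f_{r+1}$ with $\lambda_{f_t}=\bar\lambda_{f_t}$, and a number $\epsilon>0$ with the following property. Every $(n,n-r,l)$ MDS code, for any $l$ and any field, satisfies
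\[
\beta_{f_t}(\cC)\ge\lambda_{f_t}+\epsilon\quad\text{for at least one } t .
\]
\end{theorem}

The idea is that optimal repair of each $f_t$ forces a message of size $1/r$ on one particular edge. These messages turn out to be independent, and yet all of them are determined by each of two sets of nodes whose mutual information is $1$.

\subsection{The graph}
Take two adjacent vertices $z$ and $u$, and join them by $r+3$ further paths $z,b_j,a_j,u$, where $0\le j\le r+2$. Attach $r-3$ leaves to each $a_j$, two leaves to each $b_j$, and $M$ leaves to $z$, where
\begin{equation}\label{eq:M}
M=n-2-(r+1)(r+3)>r(r+1)(r+3);
\end{equation}
see Fig.~\ref{fig:graph}. Let $A_j$ consist of $a_j$ and its leaves, and let $B_j$ consist of $b_j$ and its leaves. Thus $|A_j|=r-2$ and $|B_j|=3$. For $1\le t\le r+1$ let $f_t$ be a leaf of $a_t$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize,
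  v/.style={circle,draw,inner sep=1pt,minimum size=16pt}]
\node[v,label=left:{$M$ leaves}] (z) at (0,0) {$z$};
\node[v] (u) at (5.1,0) {$u$};
\node[v,label=above:{$2$ leaves}] (b0) at (1.7,1) {$b_0$};
\node[v,label=above:{$r-3$ leaves}] (a0) at (3.4,1) {$a_0$};
\node[v,label=below:{$2$ leaves}] (bj) at (1.7,-1) {$b_j$};
\node[v,label=below:{$r-3$ leaves}] (aj) at (3.4,-1) {$a_j$};
\draw (z)--(u) (z)--(b0)--(a0)--(u) (z)--(bj)--(aj)--(u);
\end{tikzpicture}
\caption{The graph of Theorem~\ref{thm:converse}. Two of the $r+3$ paths are shown.}
\label{fig:graph}
\end{figure}

\subsection{Optimal solutions of the linear program}
Fix $t$ and put $f=f_t$. It is convenient to use the scaled loads $y=rx$. Define $y^\ast$ by the following nonzero values:
\begin{itemize}
\item every leaf other than $f$ sends $1$ to its neighbor;
\item for $j\ne t$, the loads on $a_j\to u$, $a_j\to b_j$, and $b_j\to z$ are $r-3$, $1$, and $3$, respectively;
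\item the loads on $z\to u$ and $u\to a_t$ are $r-2$;
\item the loads on $z\to b_t$, $b_t\to a_t$, and $a_t\to f$ are $2$, $3$, and $r$, respectively.
\end{itemize}
Let $\mu_v=y^\ast(v)$ and $\Lambda=|y^\ast|$. Thus $\mu_v=1$ for the leaves other than $f$, $\mu_{b_j}=3$ for all $j$, $\mu_u=\mu_{a_j}=r-2$ for $j\ne t$, and $\mu_z=\mu_{a_t}=r$.

\begin{lemma}\label{lemma:feasible}
We have $y^\ast(S)\ge\min\{|S|,r\}$ for all $S\subset V\setminus\{f\}$. Hence $\bar\lambda_f\le\Lambda/r$.
\end{lemma}
\begin{proof}
If $a_t\in S$, the edge $a_t\to f$ contributes $r$. If $z\in S$ and $a_t\notin S$, the paths $z,u,a_t$ and $z,b_t,a_t$ contribute at least $(r-2)+2$. So assume that $z,a_t\notin S$.

A leaf in $S$ whose neighbor is outside $S$ contributes $1$ to both $|S|$ and $y^\ast(S)$, so it can be removed. A leaf whose neighbor is in $S$ can be added to $S$ without increasing $y^\ast(S)$. We may therefore assume that $S$ is a union of some of the sets $\{u\}$, $A_j$ $(j\ne t)$, and $B_j$. Each $B_j\subset S$ contributes $3$.

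Suppose that $u\notin S$. If $S\supset A_j\cup B_j$ for some $j$, then $y^\ast(S)\ge(r-3)+3$. Otherwise $y^\ast(S)=|S|$.

Suppose that $u\in S$, so that $u$ contributes $r-2$. If $S$ contains some $B_j$, we are done. Otherwise $y^\ast(S)=r-2+i$ and $|S|=1+i(r-2)$, where $i$ is the number of sets $A_j$ in $S$. The claim holds in each of the cases $i=0$, $i=1$, and $i\ge2$.
\end{proof}

\begin{lemma}\label{lemma:optimal}
Let $y\ge0$ satisfy $y(S)\ge r$ whenever $f\notin S$ and $|S|\ge r$. Then $|y|\ge\Lambda$. If $|y|=\Lambda$, then:

(i) $y(\{u\}\cup A_0\cup A_j)=r$ for all $j\notin\{0,t\}$;

(ii) the edges entering $A_0$ have zero load;

(iii) $y_{a_0b_0}=1$, $y(A_0)\le r-2$, and $y(v)=1$ for every leaf $v\ne f$ of $a_t$.
\end{lemma}
\begin{proof}
Let $1+\eta$ be the average of $y(v)$ over the leaves of $z$. Let $S$ be a set of at most $r$ vertices that contains neither $f$ nor a leaf of $z$. Adding to $S$ the $r-|S|$ leaves of $z$ with the smallest $y(v)$, we find that
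\begin{equation}\label{eq:small}
y(S)\ge|S|-(r-|S|)\eta .
\end{equation}
In particular, $S=\emptyset$ gives $\eta\ge0$.

Let $V'$ be the set of all vertices other than $u$, $f$, and the leaves of $z$, so that $|V'|=(r+1)(r+3)$. We claim that
\[
\xi_v:=y(v)-\mu_v+r\eta\ge0\quad\text{for all } v\in V'.
\]
For a leaf this is \eqref{eq:small}. For $b_j$, and for $a_j$ with $j\ne t$, it follows from \eqref{eq:small} because $y(b_j)\ge y(B_j)$ and $y(a_j)\ge y(A_j)$. For $z$ use the set formed by $z$ and its leaves, and for $a_t$ use the set $V\setminus\{f\}$.

For $j\ne t$ put $c_j=y_{a_jb_j}$ and $\sigma_j=\xi_{a_j}+\xi_{b_j}$. The set $A_j\cup B_j$ has $r+1$ vertices, so
\[
r\le y(A_j\cup B_j)\le y(a_j)-c_j+y(b_j)-y_{b_ja_j}.
\]
Since $\mu_{a_j}+\mu_{b_j}=r+1$, this gives
\begin{equation}\label{eq:cj}
c_j+y_{b_ja_j}\le1+\sigma_j .
\end{equation}
For distinct $i,j\ne t$ the set $\{u\}\cup A_i\cup A_j$ has $2r-3\ge r$ vertices, so
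\begin{equation}\label{eq:u}
r\le y(\{u\}\cup A_i\cup A_j)=y(u)-y_{ua_i}-y_{ua_j}+c_i+c_j .
\end{equation}
By \eqref{eq:cj} and \eqref{eq:u}, $y(u)\ge r-2-\sigma_i-\sigma_j$. Choose the two smallest of the $r+2\ge8$ numbers $\sigma_j$. Their sum is at most $\frac14\sum_{v\in V'}\xi_v$. Consequently,
\begin{align*}
|y|-\Lambda&\ge M\eta+\sum_{v\in V'}(\xi_v-r\eta)+y(u)-(r-2)\\
&\ge(M-r|V'|)\eta+\frac34\sum_{v\in V'}\xi_v\ge0,
\end{align*}
where $M-r|V'|>0$ by \eqref{eq:M}.

Now let $|y|=\Lambda$. Then $\eta=0$, all $\xi_v=0$, and $y(u)=r-2$. By \eqref{eq:cj}, $c_j\le1$. Hence \eqref{eq:u} holds with equality, and $c_j=1$ and $y_{ua_j}=0$ for all $j\ne t$. Using \eqref{eq:cj} again, we get $y_{b_ja_j}=0$. These facts, together with $y(v)=\mu_v$ on $V'$, give (i)--(iii).
\end{proof}

The two lemmas show that $\lambda_{f_t}=\bar\lambda_{f_t}=\Lambda/r$ for every $t$.

\subsection{The entropy argument}
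\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that no such $\epsilon$ exists. Then there is a sequence of MDS codes, with repair protocols for $f_1,\dots,f_{r+1}$, whose bandwidths all tend to $\Lambda/r$. The load vectors are bounded, and they are feasible by Lemma~\ref{lemma:cut}. After passing to a subsequence, the scaled loads for each $f_t$ converge to a vector that satisfies (i)--(iii) of Lemma~\ref{lemma:optimal}. Below, $o(1)$ refers to this subsequence.

Run all $r+1$ protocols on the same random codeword. Let $Q_t$ be the collection of messages sent from $a_0$ to $b_0$ during the repair of $f_t$. For $1\le j\le r+2$ put
\[
S_j=\{u\}\cup A_0\cup A_j,\qquad Y_j=W_{V\setminus S_j}.
\]
We need three estimates.

First, $Q_t$ is a function of $W_{A_0}$ and of the messages that enter $A_0$. By (ii),
\begin{equation}\label{eq:Q1}
H(Q_t|W_{A_0})=o(1).
\end{equation}

Second, let $j\ne t$. The messages $Q_t$ leave $S_j$, and the total load leaving $S_j$ is $1+o(1)$ by (i). Lemma~\ref{lemma:cut} gives
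\begin{equation}\label{eq:Q2}
H(Q_t|Y_j)=o(1),\qquad j\ne t .
\end{equation}

Third, since $r\ge6$, the vertex $a_t$ has two leaves other than $f_t$. Together with $A_0$ they form a set $S$ of size $r$. By (iii), the messages other than $Q_t$ that leave $S$ have total load at most $(r-1)/r+o(1)$. Lemma~\ref{lemma:cut} then gives $H(Q_t|W_{V\setminus(S\cup\{f_t\})})\ge1/r-o(1)$. Since $S\cup\{f_t\}\subset S_t$, we obtain
\begin{equation}\label{eq:Q3}
H(Q_t|Y_t)\ge1/r-o(1).
\end{equation}

Let $Q=(Q_1,\dots,Q_{r+1})$. By \eqref{eq:Q2} and \eqref{eq:Q3},
\begin{align*}
H(Q)&\ge\sum_{t=1}^{r+1}H(Q_t|Q_1,\dots,Q_{t-1},Y_t)\\
&\ge\sum_{t=1}^{r+1}\Big(H(Q_t|Y_t)-\sum_{i<t}H(Q_i|Y_t)\Big)\ge\frac{r+1}r-o(1).
\end{align*}
On the other hand, by \eqref{eq:Q1} and by \eqref{eq:Q2} with $j=r+2$,
\begin{align*}
H(Q)&\le H(Q|W_{A_0})+H(Q|Y_{r+2})+I(W_{A_0};Y_{r+2})\\
&=I(W_{A_0};Y_{r+2})+o(1).
\end{align*}
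The sets $A_0$ and $V\setminus S_{r+2}$ are disjoint and have sizes $r-2$ and $k-r+3$. Both sizes are at most $k$, and their sum is $k+1$. By \eqref{eq:MDS}, the mutual information equals $1$. Thus $(r+1)/r\le1+o(1)$, a contradiction.
\end{proof}

\section{Node repair on expanders and random graphs}\label{sec:random}
In this section we compare our codes with IP. On a sparse graph, a tree has to carry the contribution of a typical helper over many edges before it can be compressed.

\begin{proposition}\label{prop:IP}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and let $r\le k$. For every $f$, every $d$, and every repair tree,
\[
\beta_{\rm IP}\ge\lfloor\log_\Delta r\rfloor\,\frac{k-r}{r}.
\]
\end{proposition}
\begin{proof}
Let $i=\lfloor\log_\Delta r\rfloor$. For a helper $v$, let $n'_v$ be the number of its descendants, including $v$, at tree distance less than $i$ from $v$. Then $n'_v\le\Delta^i\le r$. Since $s\le r$, the term of $v$ in \eqref{eq:IP} is at least $n'_v/r$. Every helper of depth at least $i$ is counted $i$ times in $\sum_vn'_v$, and there are at least $d-r\ge k-r$ such helpers.
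\end{proof}

The cut-set bound behaves differently, because on an expander it is enough to spread a small load evenly over all the edges. Let $e(S,S^c)$ be the number of edges between $S$ and $S^c=V\setminus S$, and let
\[
\kappa=\min_{\emptyset\ne S\subsetneq V}\frac{e(S,S^c)}{|S|\,|S^c|}.
\]

\begin{proposition}\label{prop:expander}
If $r\le k$, then for every $f$
\[
\lambda_f\le\bar\lambda_f\le\frac{2|E|}{\kappa rk}+\diam(G).
\]
\end{proposition}
\begin{proof}
Put load $1/(\kappa rk)$ on every directed edge. In addition, choose $r$ vertices other than $f$, and add load $1/r$ along a shortest path from each of them to $f$. The total load is within the claimed bound.

Let $f\notin S$ and $|S|=i$. The uniform part contributes at least $i(n-i)/(rk)$ to $x(S)$. This is at least $i/r$ for $i\le r$, and at least $1$ for $r\le i\le k$. For $i>k$ it is at least $(n-i)/r$. In that case $S$ contains at least $r-(n-i)$ of the chosen vertices, and their paths bring the total up to $1$.
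\end{proof}

There are infinite families of $3$-regular graphs with $\kappa=\Omega(1/n)$, and such graphs have diameter $O(\log n)$; see \cite{HLW06}. Combining the two propositions with Theorem~\ref{thm:all}, we obtain the following separation.

\begin{corollary}\label{cor:gap}
On a family of $3$-regular expanders with $r=\lfloor\sqrt n\rfloor$, a single linear MDS code repairs every node with bandwidth $O(\sqrt n)$. At the same time, $\beta_{\rm IP}=\Omega(\sqrt n\log n)$ for every node, every $d$, and every repair tree.
\end{corollary}

For the Erd\H{o}s--R\'enyi ensemble $\cG_{n,p}$ we can find the constants as well.

\begin{theorem}\label{thm:random}
Let $G$ be sampled from $\cG_{n,p}$ with $np/\log n\to\infty$, and suppose that $r\diam(G)=o(n)$ with high probability. Then the following hold with high probability.

(a) For every $f$, both $\lambda_f$ and $\bar\lambda_f$ equal $(1+o(1))n/r$. For any $r$ nodes, there is a linear MDS code that repairs each of them with this bandwidth.

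(b) There is a linear MDS code that repairs every node with bandwidth at most $(2+o(1))n/r$.

(c) For every node, every $d$, and every repair tree,
\[
\beta_{\rm IP}\ge(1-o(1))\Big\lfloor\frac{\log r}{\log(2np)}\Big\rfloor\frac nr .
\]
\end{theorem}
\begin{proof}
Let $\theta=(8\ln n/(np))^{1/2}=o(1)$. By the Chernoff bound, a set $S$ of size $i\le n/2$ has $e(S,S^c)<(1-\theta)p\,i(n-i)$ with probability at most $\exp(-\theta^2pin/4)=n^{-2i}$. A union bound gives $\kappa\ge(1-\theta)p$ with high probability. Similarly, $2|E|=(1+o(1))n^2p$, and all the degrees are at most $2np$.

We have $k=(1-o(1))n$ and $\diam(G)=o(n/r)$. Hence (a) follows from Propositions~\ref{prop:lower} and \ref{prop:expander} and Theorem~\ref{thm:LP}. Part (b) follows from (a) and Theorem~\ref{thm:all}, since $R\le\diam(G)$. Part (c) is Proposition~\ref{prop:IP}.
\end{proof}

{\em Remark:} In the regime of \cite[Sec.~VI]{PB22} the diameter is a constant $t$, so our assumption reduces to $r=o(n)$. Take $d=n-1$ and count in units of $l/r$ symbols. The bound of \cite[Thm.~VI.6]{PB22} is an integer multiple of $d$, up to $o(n)$, and the multiple can be as large as $t$. Part (b) gives $2d+o(n)$ throughout this range. For example, if $np=n^{0.11}$ and $r=n^{0.9}$, then IP needs at least $8d-o(n)$ by part (c). Also, \cite[Thm.~VI.9]{PB22} states that the bandwidth exceeds $d$ by $\Theta(n)$ when $np=o(d-k)$. Its proof follows a repair tree, and part (a) shows that the conclusion does not extend to general protocols for MDS codes.

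\section{Conclusion}
We have shown that the cut-set bounds describe exact repair on a general graph in the following sense. They are tight for any one node, and the bound of \cite{PB22} is tight for any $d-k+1$ nodes at once. They can fail for one more node. They are always tight up to a constant factor for all the nodes together, a property that repair along trees does not have.

Several questions remain. Let $c$ be the infimum of the constants such that, on every graph and for every $k$, some MDS code has $\beta_f(\cC)\le c\lambda_f$ at all the nodes. Since $\lambda_f\ge1$, our results give $1<c\le4$, and the upper bound tends to $3$ as the values $\lambda_f$ grow. We have not determined $c$, and we do not know whether the factor $2$ in Theorem~\ref{thm:random}(b) is necessary. Theorem~\ref{thm:converse} leaves out the cases $2\le r\le5$. Finally, our codes are not explicit, they use large fields, and they need not have the MSR property at every node. The codes of Theorems~\ref{thm:all} and \ref{thm:additive} may also involve all the surviving nodes in a repair. Explicit constructions with the same guarantees would be of interest.

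\end{document}
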